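# Position-dependent mass Schrödinger equations solvable for every angular momentum: a classification, with applications to the Kratzer and Morse potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** All central masses and potentials are determined for which a single point canonical transformation solves the Schrödinger equation, for every angular momentum, by hypergeometric functions and their derivatives. The dimension and the operator ordering are arbitrary. Apart from the degenerate mass $1/r^2$, there are exactly seven families. One is of Natanzon type, and the other six cannot be reduced to it. Wave functions are obtained for all seven. The masses that admit the modified Kratzer and Morse potentials are found, and the bound states of two wells outside the Natanzon family are calculated.

PACS numbers: 03.65.Ge; 02.30.Hq

Keywords: Kratzer potential, Morse potential, Position-dependent mass, Point canonical transformation, Apparent singularity.

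## 1 Introduction

The vibration-rotation spectrum of a diatomic molecule comes from one Hamiltonian, solved for all angular momenta $\ell$. At constant mass this can be done exactly for the Kratzer potential. The Morse potential needs the Pekeris approximation [1].

Sever and Tezcan [2] carried both solutions over to three position-dependent masses by a point canonical transformation (PCT). Their equation is one-dimensional, and $\ell$ is a parameter of the reference problem. The reference centrifugal term is not mapped onto the term $\ell(\ell+1)/2m(r)r^2$ of a particle with variable mass. Different values of $\ell$ therefore belong to different potentials.

Several Hamiltonians solvable for all $\ell$ are known. They include power-law masses [3,4], and the mass $(1+\beta r)^{-2}$ with the Coulomb [5] or Kratzer [6] potential. The closest classification is Nikitin's list of twenty rotationally invariant systems with an additional second-order integral of motion [7]. All these solutions involve a single hypergeometric function, as in Natanzon's construction [8] and its variable-mass version [9].

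In one dimension, sums of two hypergeometric functions give further solutions. Examples are the potentials of Ishkhanyan and coworkers [10–12] and the rational extensions built from exceptional polynomials [13,14]. The mechanism is an apparent singularity, treated generally for Fuchsian equations in [15]. In radial rational extensions, however, the added terms depend on $\ell$.

Here we require a singularity to remain apparent while both $\ell$ and the energy vary. This leaves a finite list, although the number and order of such singularities are not restricted in advance. The systems of [3–7] lie in the first family of the list. Special cases of the other equations are known as one-dimensional problems [10–13]. To my knowledge, the classification and the resulting central Hamiltonians outside the Natanzon family are new.

Section 2 proves the classification and derives the wave functions. Section 3 treats particular potentials and mass distributions. Section 4 states the conclusions and their scope.

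## 2 Method

### 2.1 The radial equation

Take $\hbar=1$ and dimension $d\ge2$. Let $m(r)>0$ and $V(r)$ be smooth on a radial interval. The von Roos Hamiltonian [16] is

$$H=-\tfrac14\left(m^{\nu_1}\nabla\cdot m^{\nu_2}\nabla m^{\nu_3}+m^{\nu_3}\nabla\cdot m^{\nu_2}\nabla m^{\nu_1}\right)+V,\qquad \nu_1+\nu_2+\nu_3=-1. \tag{1}$$

Commuting the powers of $m$ gives $H=-\frac12m^{-1/2}\Delta\, m^{-1/2}+U$, where

$$U=V-\frac1{4m}\left[(\nu_1+\nu_3+1)\Delta\ln m-2(\nu_1+\tfrac12)(\nu_3+\tfrac12)|\nabla\ln m|^2\right]. \tag{2}$$

Put $t=\ln r$, $w=r^2m$, $\kappa=\ell+d/2-1$ and $\psi=m^{1/2}r^{1-d/2}u(t)Y_\ell$. Then

$$u_{tt}=\left[\kappa^2+2w(U-E)\right]u,\qquad \|\psi\|^2=\int w|u|^2dt. \tag{3}$$

If $w$ is constant, $\ell$ only shifts the energy and the problem is one-dimensional. We leave this case out of the classification.

A PCT $z=z(t)$, $\phi=|z_t|^{1/2}u$ turns Eq. (3) into

$$\phi''=Q\phi,\qquad Q=\kappa^2A-2EB+C. \tag{4}$$

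Here $A=t_z^2$, $B=wA$ and $C=2BU-\frac12\{t,z\}$, and the braces denote the Schwarzian derivative. The form $Q\,dz^2$ is invariant under Möbius maps. Behaviour at $z=\infty$ is always read in the variable $1/z$.

By a *cubic* we mean a nonzero polynomial $P$ of degree at most 3, with $\infty$ counted as a root of multiplicity $3-\deg P$. Quadratics are understood similarly. The equations

$$F''=\frac{R}{P^2}F,\qquad \deg R\le2, \tag{5}$$

are the normal forms of the Gauss, Whittaker and Weber equations and their degenerate cases. These correspond to three, two and one distinct roots of $P$.

A pole of $Q$ is *apparent* if it is at most double, its exponent difference $N$ is an integer, and no solution contains a logarithm there.

**Definition.** $H$ is *solvable* if there are a variable $z(r)$ and a cubic $P$, both independent of $\kappa$ and $E$, such that for all real $\kappa$ and $E$:

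1. $Q$ is rational in $z$;
2. $Q$ has a pole of order at most $2k$ at each $k$-fold root of $P$;
3. every other pole of $Q$ is apparent.

We call the poles in condition 3 *extra points*.

These conditions hold whenever the general solution is a common factor times a combination of $F$ and $F'$ with rational coefficients. Indeed, such a transformation keeps ratios of solutions meromorphic away from the roots of $P$, and it preserves the order of growth at those roots. The rational coefficients and $R$ may depend on $\kappa$ and $E$ in any way. Theorem 2 gives the converse.

### 2.2 Classification

**Theorem 1.** *Let $r^2m$ be nonconstant. Then $H$ is solvable if and only if, in some variable $x$ that is a complex Möbius image of a real variable,*

$$Q=\frac{R}{P^2}+\frac{S}{P}, \tag{6}$$

*with $R$ and $S$ given by a row of the table. The pair $(\lambda,\mu)$ is an invertible affine function of $(\kappa^2,E)$. In the last six rows $P=1+p_1x+p_2x^2+p_3x^3$, and in the rows I it is not even. No Hamiltonian of these six rows belongs to row 0 in any variable.*

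| Row | Condition | $R$ | $S$ |
|---|---|---|---|
| 0 | $a,b$ independent quadratics, $\deg R_0\le2$ | $\lambda a+\mu b+R_0$ | $0$ |
| I(3) | none | $\lambda+2p_3x+\mu x^2$ | $2/x^2$ |
| I(3,3) | $p_3\ne0$ | $\lambda+\mu x^2$ | $2/x^2+2p_3x$ |
| I(5) | $p_1=0$ | $\lambda+\mu x^2$ | $6/x^2$ |
| I(5,5) | $P=1+x^3$ | $\lambda-6x+\mu x^2$ | $6/x^2+6x$ |
| II(2) | $p_3=0$, $c$ constant | $c^2+\frac{3p_2-p_1^2}{4}+\lambda x+\mu x^2$ | $\frac{3}{4x^2}+\frac{p_1-4c}{4x}$ |
| II(5) | $p_1=0$ | $\lambda x+\mu x^2$ | $6/x^2$ |

The numbers in parentheses are the exponent differences at the extra points.

On any pole-free interval where $A,B>0$ and $C$ is real, the Hamiltonian is recovered from

$$\ln r=\pm\int\!\sqrt A\,dz,\qquad m=\frac{B}{r^2A},\qquad U=\frac{C+\frac12\{t,z\}}{2B}. \tag{7}$$

Every row has such a realization. For I(5,5), take $\mu=\bar\lambda$ and the arc $|x|=1$, $|\arg x|<\pi/3$. For the other rows I and II, take real coefficients and an interval between two consecutive positive roots of $P$.

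The proof rests on a local statement. Part (c) is the criterion of Duistermaat and Grünbaum [17].

**Lemma.** *Let $Q=\sum_{k\ge0}q_kx^{k-2}$ depend affinely on parameters ranging over a connected open set. Suppose $x=0$ is always regular or apparent.*

*(a) $N$ is constant, and the coefficient of each parameter is holomorphic at $0$.*

*(b) If the coefficients of $\lambda$ and $\mu$ vanish to orders $i<j$, then $N\ne(i+2)n+(j+2)n'$ for all integers $n,n'\ge0$.*

*(c) If $Q=\lambda+Y(x)$, then $N$ is odd and $q_k=0$ for all odd $k\le N$.*

*Proof.* The number $N^2=1+4q_0$ is continuous in the parameters and integer-valued, so it is constant. The series $x^{(1-N)/2}\sum c_nx^n$ gives the recursion $n(n-N)c_n=\sum_{k\ge1}q_kc_{n-k}$. Logarithms are therefore absent exactly when

$$\Omega_N=\sum_{k_1+\dots+k_s=N}\ \frac{q_{k_1}\cdots q_{k_s}}{\prod_{i<s}n_i(n_i-N)}=0,\qquad n_i=k_1+\dots+k_i, \tag{8}$$

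where all $k_i\ge1$. Terms with $s$ factors all have coefficients of sign $(-1)^{s-1}$. Hence, if $q_k$ is given weight $k$, every monomial of weight $N$ occurs with a nonzero coefficient. Moreover $\Omega_N$ is a polynomial in the parameters, so it vanishes for all their complex values.

(a) If $q_1$ were nonconstant, $q_1^N$ would be the only term of degree $N$ in the parameters. It could not cancel.

(b) If $N=(i+2)n+(j+2)n'$, only $q_{i+2}^nq_{j+2}^{n'}$ contributes to $\lambda^n\mu^{n'}$. Its contribution is nonzero.

(c) For even $N$, the power $\lambda^{N/2}$ could not cancel. So $N$ is odd, and every monomial has a factor of odd weight. Suppose $k\le N$ is the least odd index with $q_k\ne0$. Then the coefficient of $\lambda^{(N-k)/2}$ is a nonzero multiple of $q_k$, a contradiction. ∎

*Proof of Theorem 1.*

**Step 1: position of the extra points.** By (a), $A=a/P^2$ and $B=b/P^2$ with quadratics $a,b$. They are independent because $w=b/a$ is nonconstant. If there is no extra point, we have row 0.

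Otherwise put an extra point at $x=0$ and normalize $P(0)=1$. Since $\Omega_1=q_1$, we have $N\ge2$. The pencil spanned by $a,b$ has a basis with vanishing orders $(0,1)$, $(0,2)$ or $(1,2)$. Part (b) excludes $(0,1)$, because every $N\ge2$ is a sum of twos and threes. Two cases remain.

*Case I: orders $(0,2)$.* Here $N$ is odd. The pencil contains $x^2$ and a square $(1+kx)^2$, so a Möbius map makes it $\langle1,x^2\rangle$. The orders are $(0,1)$ everywhere except at $0$ and $\infty$. Only these two points can be extra.

*Case II: orders $(1,2)$.* The pencil is $\langle x,x^2\rangle$, and $0$ is the only possible extra point. Since $N$ is not a sum of threes and fours, $N=2$ or $5$.

In both cases $T=P^2Q=\sum_{k=-2}^4T_kx^k$, with $T_3=T_4=0$ unless $\infty$ is extra. The freely varying coefficients are $T_0,T_2$ in Case I and $T_1,T_2$ in Case II.

**Step 2: a bound on $N$ in Case I.** Put $s=\int_0^xdx/P$ and $\chi=\phi/\sqrt P$. This preserves $N$ and the absence of logarithms, and gives

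$$\chi_{ss}=\left(T-\tfrac12PP''+\tfrac14P'^2\right)\chi. \tag{9}$$

Apply (c) with parameter $T_0$, for each value of $T_2$. It follows that $x(s)^2$ has no odd terms up to order $s^{N-2}$. Its $s^3$ coefficient is $p_1$. When $p_1=0$, its $s^5$ coefficient is $p_3/2$. Thus $N\ge5$ forces $p_1=0$, and $N\ge7$ forces $P$ to be even.

If $P$ is even, $\infty$ is a root and $x(s)$ is odd. Part (c) then gives $T_{-1}=T_1=0$. In the variable $\zeta=x^2$, which is a Möbius image of $w$, the coefficient $Q$ becomes

$$\frac{T_{-2}+T_0\zeta+T_2\zeta^2-\frac34(1+p_2\zeta)^2}{4\zeta^2(1+p_2\zeta)^2}.$$

This is row 0. We may therefore assume that $P$ is not even, and that either $N=3$, or $N=5$ with $p_1=0$.

**Step 3: the conditions for $N=2,3,5$.** Write $P^{-2}=\sum\epsilon_kx^k$, so that $q_k=\sum_jT_{j-2}\epsilon_{k-j}$. The first coefficients are

$$\epsilon_1=-2p_1,\qquad \epsilon_2=3p_1^2-2p_2,\qquad \epsilon_3=-4p_1^3+6p_1p_2-2p_3.$$

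For $N=2$ we have $\Omega_2=q_2-q_1^2$. This gives

$$T_{-2}=\tfrac34,\qquad T_0=T_{-1}(T_{-1}-p_1)+\tfrac32p_2. \tag{10}$$

For $N=3$ we have $\Omega_3=q_3-q_1q_2+q_1^3/4$. The coefficient of $T_0$ is $\epsilon_1-q_1$. When it vanishes, $\Omega_3=T_1+2\epsilon_3-3\epsilon_1\epsilon_2+\frac54\epsilon_1^3=T_1-4p_3$. Hence

$$(T_{-2},T_{-1},T_1)=(2,\ 2p_1,\ 4p_3). \tag{11}$$

For $N=5$ we can also arrange $p_1=0$ in Case II, by a Möbius map fixing $0$. The coefficient of $T_2$ in $\Omega_5$ is then $-q_1/2$. Hence $T_{-2}=6$ and $T_{-1}=0$. Using $\epsilon_5=6p_2p_3$, we find

$$\Omega_5=q_5-\tfrac13q_2q_3=T_3-\tfrac13(T_0-6p_2)(T_1-6p_3). \tag{12}$$

This vanishes identically exactly when $T_3=0$ and either $T_1=6p_3$ (Case I) or $T_0=6p_2$ (Case II).

With one extra point, Eqs. (10)–(12) give the rows II(2), I(3), I(5) and II(5). In II(2) we have moved a root of $P$ to $\infty$ and written $T_{-1}=p_1-c$.

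**Step 4: two extra points.** Here $p_3\neq0$. The map $x\to1/x$ replaces $T_k$ by $T_{2-k}$ and $p_k$ by $p_{3-k}$. Since $T$ scales as $P^2$, the conditions at $\infty$ are

- for $N=3$: $(T_4,T_3,T_1)=(2p_3^2,\ 2p_2p_3,\ 4p_3)$;
- for $N=5$: $p_2=0$ and $(T_4,T_3,T_1,T_{-1})=(6p_3^2,\ 0,\ 6p_3,\ 0)$.

Unequal exponent differences would require $4p_3=6p_3$, which is impossible. Equal ones give I(3,3) and, after rescaling $x$, I(5,5). The conditions of Step 3 are also sufficient, so every row is solvable.

**Step 5: the six rows are not row 0.** Suppose the same $H$ has the form of row 0 in a variable $\tilde z$. Then $w$ has degree at most 2 in $\tilde z$.

In Case I, the field generated by $w$ and $w_t^2$ contains $x^2$ and $P^2$. As $P^2$ is not even, this field is $\mathbb C(x)$. It has degree 2 over $\mathbb C(w)$ and lies in $\mathbb C(\tilde z)$. So $\tilde z$ is a Möbius image of $x$.

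In Case II, $x$ is a Möbius image of $w$ and hence rational in $\tilde z$. The common zero of $A\,dx^2$ and $B\,dx^2$ pulls back to a common zero. The two quadratics in $\tilde z$ thus share a root, and $w$ has degree 1 in $\tilde z$. Again $\tilde z$ is a Möbius image of $x$.

In both cases the poles of $A$ and $B$ determine $P$ up to a constant. The extra point therefore remains, a contradiction. ∎

### 2.3 Wave functions and energy levels

**Theorem 2.** *In the following five rows, let $F$ solve Eq. (5) with the same $P$ and $R$. Then*

$$\phi=fF+PgF' \tag{13}$$

*solves Eq. (4). It is the general solution outside an algebraic curve $K(\lambda,\mu)=0$.*

| Row | $f$ | $g$ |
|---|---|---|
| I(3) | $-\lambda-p_3x$ | $1/x$ |
| I(3,3) | $\lambda(p_3P/x-\mu)$ | $\mu/x-p_3\lambda$ |
| I(5) | $-P/x^2-\lambda/3$ | $1/x$ |
| I(5,5) | $\mu/x^2-3\lambda/x+9+\lambda\mu/3-2\mu x+3x^3$ | $3/x^2-\mu/x+\lambda-3x$ |
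| II(5) | $\lambda^2/2-2\mu P/x^2$ | $2\mu/x-\lambda/x^2$ |

*In row II(2), put $k^2=\mu+p_2^2/4$, $h=\lambda+p_1p_2/4-2ck$ and $\eta=c+kx$. For $h\ne0$ the general solution is*

$$\phi=x^{-1/2}\left[PF'+(\eta-\tfrac12P')F\right],$$

*where $F$ solves Eq. (5) with numerator $\eta^2+hx-kP+p_2-p_1^2/4$.*

*Proof.* Insert Eq. (13) into Eq. (4) and compare the coefficients of $F'$ and $F$. The conditions are

$$2f'+(Pg)''=gS,\qquad Pf''+2g'R+gR'=fS.$$

These are identities between Laurent polynomials, and each line of the table satisfies them on substitution. The map (13) multiplies Wronskians by the constant

$$K=f^2+f(Pg)'-Pgf'-g^2R.$$

In each row the degree of $f$ in $(\lambda,\mu)$ exceeds that of $g$ by one. So the top-degree part of $f^2$ cannot cancel, and $K\not\equiv0$. The inverse map is

$$KF=[f+(Pg)']\phi-Pg\phi'. \tag{14}$$

For II(2), let $\partial=P\,d/dx$, where $P$ is any polynomial of degree at most 2. Consider the system

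$$\partial\chi=\eta\chi+xv,\qquad \partial v=h\chi-\eta v. \tag{15}$$

Eliminating either unknown gives

$$\partial^2\chi-\frac Px\partial\chi=\left(\eta^2+hx-\frac{cP}x\right)\chi,\qquad \partial^2v=(\eta^2+hx-kP)v. \tag{16}$$

For $h\neq0$, Eq. (15) is a bijection between their solution spaces. With $\phi=(P/x)^{1/2}\chi$, the first equation takes normal form with

$$T=\eta^2+hx-\frac{cP}{x}+\frac{PP''}2-\frac{P'^2}4-\frac{PP'}{2x}+\frac{3P^2}{4x^2}.$$

For $P(0)=1$ this expands to row II(2). With $F=P^{1/2}v$, the second equation becomes the stated case of Eq. (5). ∎

Solutions at $K=0$ or $h=0$ follow by taking limits, since solutions with fixed initial data are entire in $\lambda$ and $\mu$.

**Corollary.** *In one of the five rows covered by Eq. (13), let $P$ have distinct finite roots $e_1,e_2,e_3$, and let the radial interval end at $e_1$ and $e_2$. Put $\theta_j^2=1+4R(e_j)/P'(e_j)^2$ and suppose $\theta_1,\theta_2>0$. Call a solution bound if its exponent is $(1+\theta_j)/2$ at both ends. For $K\ne0$, a bound solution exists exactly when*

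$$\theta_3^2=(2n+1+\theta_1+\theta_2)^2\quad\text{for some } n=0,1,\dots \tag{17}$$

*For $K=0$ and $g\not\equiv0$ the same holds, unless $F_0=\exp(-\int f\,dx/Pg)$ or $\phi_0=Pg/F_0$ is bound.*

*Proof.* Eqs. (4) and (5) have the same exponents at $e_j$. The maps (13) and (14) preserve the form $(x-e_j)^{(1+\theta_j)/2}\times$ holomorphic. They therefore send bound solutions to bound solutions or to zero. Their kernels are trivial for $K\ne0$, and are spanned by $F_0$ and $\phi_0$ for $K=0$.

For Eq. (5), the solution with the required exponent at $e_1$ contains a ${}_2F_1$ with upper parameters $(1+\theta_1+\theta_2\pm\theta_3)/2$. By Gauss's connection formula, it is bound exactly when one of these equals $-n$. ∎

## 3 Applications

The six additional families need a variable mass. To see this, take $m=1$, so that $A=w_z^2/4w^2$ and $B=w_z^2/4w$. Each zero of $w$ is then a root of $P$, and each pole of $w$ is a multiple root. Hence we may take $P=z$ and $w=z^2$ or $w=z$. Step 1 allows no extra point. Up to an additive constant, only the Kratzer and pseudoharmonic forms remain.

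The exponential mass $e^{-qr}$ of [2], read as a radial mass, admits no solvable potential. Otherwise $w=r^2e^{-qr}$ and $w_t^2/w^2=(2-qr)^2$ would both be rational in $z$, and $e^{-qr}$ would be algebraic in $r$.

Below we take $d\geq3$ and write $L=\kappa^2-\frac14$, which equals $\ell(\ell+1)$ for $d=3$. Where a boundary condition is needed at the origin, we take the solution with the larger exponent.

### 3.1 Modified Kratzer potential

#### 3.1.1 Mass distribution $m=(\alpha+\beta r)^{-2}$

**Proposition.** *The potential $V=D_e(1-r_e/r)^2$ is solvable for all $D_e,r_e>0$, with one $z$ and one $P$, if and only if $m=(\alpha+\beta r)^{-2}$. This holds for every ordering.*

*Proof.* The function $Q$ is affine in $\kappa^2$, $E-D_e$, $D_er_e$ and $D_er_e^2$. By Lemma (a), each of $A$, $B$, $B/r$ and $B/r^2$ is a quadratic divided by $P^2$.

So $r$ is rational in $z$, say $r=n_1/n_2$ in lowest terms. Then $n_1^2$ divides the quadratic $b$, and $n_2^2$ divides the quadratic $b/r^2$. Thus $r$ is a Möbius image of $z$, and we take $z=r$.

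Now $b\propto r^2$, and $A=r^{-2}$ forces $P\propto r(\alpha+\beta r)$. Hence $m=B$ has the stated form. Conversely, for this mass the ordering term in Eq. (2) is a combination of $1$ and $1/r$, so $Q$ has the form (5). ∎

The mass solved in [5,6] is therefore the only possible one for the undeformed potential.

#### 3.1.2 Mass distributions for the transformed potential

As in [2], now impose the Kratzer form in the variable $y=\int\sqrt m\,dr$. With $\rho=r\sqrt m$, Eq. (4) becomes

$$\phi_{yy}=\left[\frac L{\rho^2}+2(V_0-E)\right]\phi,\qquad U=V_0+\frac{\rho_y^2-1-2\rho\rho_{yy}}{8\rho^2}. \tag{18}$$

Here $\psi=m^{1/4}r^{(1-d)/2}\phi\,Y_\ell$ and $\|\psi\|^2=\int|\phi|^2dy$. Take $V_0=D_e(1-y_e/y)^2$. Equation (18) has Kratzer form for all $\ell$ exactly when

$$\rho^{-2}=c_0+\frac{c_1}y+\frac{c_2}{y^2}.$$

The mass is then given by $r=\exp\int dy/\rho$ and $m=\rho^2/r^2$. If $c_2>0$ and $\rho^{-2}>0$ for all $y>0$, then $r$ covers $(0,\infty)$.

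Put $s=\frac12+(\frac14+2D_ey_e^2+Lc_2)^{1/2}$ and $Z=2D_ey_e-Lc_1/2$. The standard Coulomb solution gives, for $Z>0$,

$$E_{n\ell}=D_e+\frac{Lc_0}2-\frac{Z^2}{2(n+s)^2},\qquad \phi_{n\ell}\propto y^se^{-Zy/(n+s)}L_n^{2s-1}\!\left(\frac{2Zy}{n+s}\right).$$

There are no bound states for $Z\le0$.

These systems lie in row 0, and $c_0=c_1=0$ gives the power-law masses of [3,4]. The first two masses of [2] make $\rho$ a hyperbolic tangent and a sine of $y$, so they do not qualify.

#### 3.1.3 Lambert mass distribution $m=W'(r^2)$

Row II(2) contains a well of Kratzer type outside row 0. Let $z=W(r^2)$, that is, $ze^z=r^2$. For $c>\sqrt\gamma>0$ take

$$m=\frac{e^{-z}}{1+z},\qquad U=\frac{2\gamma}z-\frac{2c^2}{1+z}-\frac{2c}{(1+z)^2}. \tag{19}$$

The mass is smooth and positive on $\mathbb R^d$, with $m(0)=1$. The potential has a core $2\gamma/y^2$ as $y\to0$ and a tail $-(c^2-\gamma)/y$ as $y\to\infty$. In the variable $t$, the radial equation is that of [10, Eq. (A9)], with the energy and one coupling replaced by combinations of $\kappa^2$ and $E$.

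We seek the levels below the threshold $\kappa^2/2$ of the partial wave. Put

$$k=\sqrt{\kappa^2/4-E/2},\qquad \sigma=\sqrt{\kappa^2/4+\gamma},\qquad x=1+z,\qquad P=z.$$

Then $w=z/x$, $d/dt=(2/x)\partial$ and $\|\psi\|^2=\frac12\int|u|^2dz$. Equation (3) is the first of Eqs. (16), with $\chi=u$ and $h=\sigma^2-(c+k)^2$. The second is

$$\partial^2v=\left[\sigma^2+(\sigma^2-c^2+k^2-k)z+k^2z^2\right]v.$$

Its regular solution is

$$v=z^\sigma e^{-kz}\,{}_1F_1\!\left(\frac{(k+\sigma)^2-c^2}{2k};\,2\sigma+1;\,2kz\right).$$

For $h\ne0$, Eq. (15) preserves regularity at $0$ and exponential decay in both directions. A bound state thus exists exactly when the first parameter of ${}_1F_1$ is $-n$. For $h=0$ the regular solution is $u=z^\sigma e^{kz}$, which is not normalizable.

Hence there are no levels if $\sigma\ge c$. If $\sigma<c$, the complete set is, for $n=0,1,\dots$,

$$E_{n\ell}=\frac{\kappa^2}2-2k_n^2,\qquad k_n=\sqrt{(n+\sigma)^2+c^2-\sigma^2}-n-\sigma, \tag{20}$$

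$$u_{n\ell}\propto z^\sigma e^{-k_nz}\left[(n+\sigma+c+k_n)L_n^{2\sigma}(2k_nz)-(n+2\sigma)L_{n-1}^{2\sigma}(2k_nz)\right],$$

with $L_{-1}^{2\sigma}=0$.

### 3.2 Rotationally corrected Morse potential

No mass makes $V=D(e^{-2\alpha(r-r_0)}-2e^{-\alpha(r-r_0)})$ solvable for all $D,r_0$ with one $z$ and one $P$. The argument of Section 3.1.1 would give $z=e^{-\alpha r}$. Then $A=(z\ln z)^{-2}$, which is not rational.

In the variable $y$ the answer is different. For $V_0=D(e^{-2\alpha y}-2e^{-\alpha y})$, Eq. (18) has Morse form for all $\ell$ exactly when

$$\rho^{-2}=c_0+c_1e^{-\alpha y}+c_2e^{-2\alpha y}.$$

Suppose this is positive on the real line and $c_0>0$. Put

$$k=\sqrt{2D+Lc_2},\qquad \xi=\frac{2k}\alpha e^{-\alpha y},\qquad \varepsilon_n=\frac{4D-Lc_1}{2\alpha k}-n-\frac12.$$

The standard Morse solution gives, for all $n\geq0$ with $\varepsilon_n>0$,

$$E_{n\ell}=\tfrac12Lc_0-\tfrac12\alpha^2\varepsilon_n^2,\qquad \phi_{n\ell}\propto\xi^{\varepsilon_n}e^{-\xi/2}L_n^{2\varepsilon_n}(\xi).$$

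With $\delta=\alpha r_0$, the Pekeris coefficients are

$$r_0^2(c_0,c_1,c_2)=\left(1-\frac3\delta+\frac3{\delta^2},\ \ \frac4\delta-\frac6{\delta^2},\ \ \frac3{\delta^2}-\frac1\delta\right).$$

They make $\rho^{-2}$ positive exactly when $\delta\le3$. Indeed, $c_0>0$ always, and $c_2<0$ for $\delta>3$. All three are nonnegative for $\frac32\le\delta\le3$. For $\delta<2$ we have $r_0^4(4c_0c_2-c_1^2)=4(2-\delta)/\delta^2>0$.

For $\delta\le3$, the approximate spectrum used in [2] is thus the exact spectrum of one central Hamiltonian.

### 3.3 A well with exponent difference five

Take row I(5) with $P=1-7x^2+6x^3$, and let $z=1/x\in(-3,1)$. For $\gamma>0$ define

$$r^2=\frac{(z+3)(2-z)^4}{(1-z)^5},\qquad m=\frac{(3-z)(1-z)^5}{(2-z)^4},\qquad U=\frac{800\gamma+72z+21z^4}{800(9-z^2)}.$$

Then $w=9-z^2$ and $dt=10\,dz/(z^3-7z+6)$. Written in the variable $z$, the bracket in Eq. (9) is

$$\tfrac{21}4z^4+(\lambda-\tfrac{63}2)z^2+18z+\mu+\tfrac{49}4.$$

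Put $G=\kappa^2+2\gamma$. With $s=t/10$, Eq. (9) is Eq. (3) for $\lambda=200E+\frac{63}2$ and $\mu=100G-1800E-\frac{49}4$.

Equation (17) gives the levels below the threshold $16E=G+\frac{93}{400}$:

$$4\sqrt{G+\tfrac65-10E}-5\sqrt{G+\tfrac{93}{400}-16E}=2n+1+\sqrt{G+\tfrac{297}{80}}. \tag{21}$$

The exceptional case of the Corollary does not occur. At $z=-3$ and $z=1$, the exponents of $F_0$ are $-\lambda/60$ and $\lambda/12$, which cannot both be positive. Those of $\phi_0$ are $1+\lambda/60$ and $1-\lambda/12$. If $\phi_0$ were bound, we would have $\lambda<6$ and hence $\theta_1<6/5$. This contradicts $\theta_1^2=G+297/80$.

So Eq. (21) gives every level below the threshold, for every $\ell$. The wave functions are given by Eq. (13), with a terminating hypergeometric series in $F$.

## 4 Conclusions

For nonconstant $r^2m$, the central Hamiltonians solvable for all angular momenta through one PCT form seven families. At most two apparent singularities can occur, and their exponent differences are $2$, $3$, $5$, $(3,3)$ or $(5,5)$. Each family has explicit wave functions in every dimension and for every von Roos ordering.

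The undeformed Kratzer potential admits only the mass $(\alpha+\beta r)^{-2}$, and the undeformed Morse potential admits none. Their transformed versions each admit a three-parameter family of masses. Equations (20) and (21) give the vibration-rotation levels of two wells outside the Natanzon family.

The classification treats $\ell$ as a continuous parameter and uses a variable independent of $\ell$ and $E$. It does not cover isolated exact levels, or solutions that exist only for integer $\ell$.

## References

[1] C. L. Pekeris, Phys. Rev. 45, 98 (1934).

[2] R. Sever and C. Tezcan, arXiv:0712.0268.

[3] O. Mustafa and S. H. Mazharimousavi, arXiv:math-ph/0602044.

[4] S. M. Ikhdair and R. Sever, arXiv:0810.1159.

[5] C. Quesne and V. M. Tkachuk, arXiv:math-ph/0403047.

[6] D. Bonatsos et al., arXiv:1308.1025.

[7] A. G. Nikitin, arXiv:1412.4232.

[8] G. A. Natanzon, Vestn. Leningr. Univ. No. 10, 22 (1971); Theor. Math. Phys. 38, 146 (1979).

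[9] S.-A. Yahiaoui and M. Bentaiba, arXiv:0803.4376.

[10] A. M. Ishkhanyan, Phys. Lett. A 380, 640 (2016), arXiv:1509.00846.

[11] A. M. Ishkhanyan, EPL 115, 20002 (2016), arXiv:1602.07685; arXiv:1511.03565.

[12] V. A. Manukyan, T. A. Ishkhanyan and A. M. Ishkhanyan, *A Schrödinger potential involving $x^{2/3}$ and centrifugal-barrier terms conditionally integrable in terms of the confluent hypergeometric functions*, Nonlinear Phenom. Complex Syst. 22 (2019).

[13] B. Midya and B. Roy, arXiv:0910.1209.

[14] C. Quesne, arXiv:2512.16510; arXiv:2606.23264.

[15] A. Eremenko and V. Tarasov, SIGMA 14, 058 (2018), arXiv:1801.08529.

[16] O. von Roos, Phys. Rev. B 27, 7547 (1983).

[17] J. J. Duistermaat and F. A. Grünbaum, Commun. Math. Phys. 103, 177 (1986).
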